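\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Oc}{\mathbb O}
\newcommand{\I}{\mathbb I}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ad}{\operatorname{ad}}
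\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ot}{\otimes}

\title{\bf On the sections of polar foliations of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every non-trivial polar foliation of a compact irreducible symmetric space of higher rank has flat sections, settling the remaining case of codimension two. We also treat reducible spaces, and we classify the polar foliations of the Cayley plane of codimension at least two.
\end{abstract}

\section{Introduction}

A basic way to understand an isometric action is to look for a submanifold which meets every orbit and does so orthogonally, as a maximal torus meets the conjugacy classes of a compact Lie group. Such a submanifold is called a {\em section}. An action, or more generally a singular Riemannian foliation, is {\em polar} if it has sections, and {\em hyperpolar} if these are flat. Sections are totally geodesic, and one would like to know which totally geodesic submanifolds of a compact symmetric space arise in this way.

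On spaces of rank one there are many polar actions with positively curved sections (\cite{PT}). Biliotti conjectured that this does not happen on irreducible spaces of higher rank (\cite{Bi}). For group actions this is now known. Kollross proved it for spaces with simple isometry group and for the exceptional Lie groups by examining the possible subgroups (\cite{Ko1}, \cite{Ko2}), and the proof was completed in \cite{Ly} and \cite{KL}.

For foliations, the strongest result is due to Lytchak (\cite{Ly}), who used the theory of spherical buildings to prove the same statement in codimension at least three. In codimension two this method fails, since the geometries which occur need not be covered by buildings. The treatment of cohomogeneity two in \cite{KL} depends on the presence of a group. To our knowledge, the case of foliations of codimension two has remained open. We prove the statement without any restriction on the codimension.

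\medskip

\noindent {\bf Main Theorem} {\em Let $M$ be a compact irreducible symmetric space of rank at least two. Then every polar foliation of $M$, other than the foliation by points, is hyperpolar.}

\medskip

The proof is local. It applies to any piece of a submanifold with flat normal bundle whose normal spaces are Lie triple systems (Theorem~\ref{thm:local}). It uses neither buildings nor any classification, so it also gives a short new proof of the cases quoted above.

More generally, we show that a polar foliation of a simply connected symmetric space of nonnegative curvature is a product of a hyperpolar foliation, a foliation by points, and foliations of spaces of rank one (Theorem~\ref{thm:split}). A product decomposition was found in \cite{Ly}, but the factors with two-dimensional spherical sections were not shown there to be irreducible or of rank one. For reducible spaces this appears to be new even for group actions.

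Among the spaces of rank one, the spheres are covered by the theory of isoparametric submanifolds, and the complex and quaternionic projective spaces have been studied through the Hopf fibrations in \cite{DV} and \cite{DG}. The Cayley plane is not the base of such a fibration. We show that it carries exactly six non-trivial polar foliations of codimension at least two, one of which is inhomogeneous (Theorem~\ref{thm:cayley}).

Our method comes from Schwachh\"ofer's proof that normal metrics on biquotients with finite fundamental group have positive Ricci curvature (\cite{Sch}). He uses that the vertical algebra is isotropic for the forms $Q(v,[\cdot,\cdot])$ of all horizontal vectors $v$ at once. Writing it as the graph of a symmetric map turns this into commutation relations. He reads these on the extreme weight spaces and then passes to the ideals generated. A foliation has no vertical Lie algebra, but the shape operators of a leaf can replace the symmetric map. We read their relations on the highest weight vectors of an $\mathfrak{su}(2)$ determined by the section. The $\mathfrak{sl}_2$-triples involved are those of Kostant and Rallis (\cite{KR}), and the sign argument in Proposition~\ref{prop:key} is familiar from Higgs bundles (\cite{Hi}).

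\section{Polar foliations and their regular leaves} \label{sec:setup}

A {\em singular Riemannian foliation} $\cF$ of a complete Riemannian manifold $M$ is a partition into connected immersed submanifolds, the {\em leaves}, with two properties. The smooth vector fields tangent to the leaves span all their tangent spaces, and a geodesic which is orthogonal to one leaf is orthogonal to all leaves it meets. The leaves are complete. Leaves of maximal dimension, and their points, are called {\em regular}, and their codimension is the {\em codimension of $\cF$}. The regular points form a connected, open and dense set (\cite{Mo}). We write $L_q$ for the leaf through $q$.

\begin{df}
A section of $\cF$ is a complete connected immersed totally geodesic submanifold, of dimension equal to the codimension of $\cF$, which meets all leaves and always orthogonally. The foliation is polar if every regular point lies on a section.
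\end{df}

We use two standard properties of polar foliations (\cite{Al}).

\begin{enumerate}
\item[(P1)] A regular leaf $L$ has flat normal bundle. If $w$ is a parallel normal field on a connected open subset of $L$, then the {\em endpoint map} $z \mapsto \exp_z w(z)$ is a submersion onto an open subset of a leaf.
\item[(P2)] For every $q$, the map $\exp_q$ identifies the restriction of $\cF$ to a small normal disc of $L_q$ with an isoparametric foliation of the Euclidean space $\nu_qL_q$, restricted to a ball about the origin. The sections of the latter are the tangent spaces of the sections of $\cF$ through $q$. In particular, every normal vector of every leaf is tangent to a section.
\end{enumerate}

Every point lies on a section, and this section meets a given regular leaf $L$. By (P1), $L$ therefore determines the tangent spaces of all leaves. Hence {\em two polar foliations with a common regular leaf coincide}.

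From now on, $M$ is a simply connected symmetric space of nonnegative curvature. Fix $p \in M$, and let $\fg = \fk \oplus \fp$ be the Lie algebra of the transvection group, with involution $\tau$ and $\fp = T_pM$. The metric extends to an $\ad$-invariant and $\tau$-invariant inner product $Q$ on $\fg$, and
\[
R(x,y)z = -[[x,y],z] \qquad \mbox{for } x,y,z \in \fp.
\]
The compact irreducible de Rham factors of $M$ correspond to the minimal non-zero semi-simple $\tau$-invariant ideals of $\fg$. For these facts and for restricted roots we refer to \cite{He}.

\begin{df}
A submanifold $L \subset M$ is called polar if its normal bundle is flat and each of its normal spaces is a Lie triple system, i.e., is invariant under $R$.
\end{df}

The regular leaves of a polar foliation are polar submanifolds. Let $L$ be a polar submanifold through $p$, and put
\[
\cV := T_pL, \qquad \cH := \nu_pL, \qquad \fl := \cH \oplus [\cH,\cH], \qquad \fm := \fl^\perp \subset \fg.
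\]
Then $\fl$ is a $\tau$-invariant subalgebra, $[\fl,\fm] \subset \fm$, and $\fm \cap \fp = \cV$. For $X \in \cH$, let $S_X : \cV \to \cV$ be the shape operator, $S_Xu = -(\nabla_uX)^\top$. It is symmetric and depends linearly on $X$.

\begin{lem} \label{lem:relations}
The shape operators satisfy the following relations.
\begin{enumerate}
\item $[S_X,S_Y] = \ad_{[X,Y]}|_{\cV}$ for all $X,Y \in \cH$.
\item For $u \in \cV$, the map $\phi : \cH \to \cV$, $\phi X := S_Xu$, satisfies
\[
\phi [[X_1,X_2],X_3] = [[\phi X_1,X_2],X_3] + [[X_1,\phi X_2],X_3] + [[X_1,X_2],\phi X_3].
\]
\end{enumerate}
\end{lem}

\begin{proof}
As the normal curvature vanishes, the Ricci equation gives, for $u,v \in \cV$,
\[
Q([S_X,S_Y]u,v) = -Q(R(u,v)X,Y) = -Q(R(X,Y)u,v) = Q([[X,Y],u],v).
\]

For the second part, extend the $X_i$ to local parallel normal fields, so that $\nabla_uX_i = -\phi X_i$. By hypothesis, $R(X_1,X_2)X_3$ is again a normal field. Differentiate it in the direction $u$, use $\nabla R = 0$, and take tangential components. This gives the formula, since the three terms on its right lie in $\fm \cap \fp = \cV$.
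\end{proof}

If $L$ is a principal orbit of a polar action with Lie algebra $\fh \subset \fg$, then the symmetry of the $S_X$ and Lemma~\ref{lem:relations}.1 express that $Q(\fl,[\fh,\fh]) = 0$. This is the counterpart of the isotropy condition in \cite[Lemma 4.7]{Sch}.

\section{Sections containing a two-sphere} \label{sec:sphere}

We extend $Q$, the Lie bracket and $(X,u) \mapsto S_Xu$ complex bilinearly, and write $|\zeta|^2 := Q(\zeta,\bar\zeta)$. Two non-zero vectors $X,Y \in \cH$ form a {\em spherical pair} if, with $Z := [X,Y]$, we have $[Z,X] = Y$ and $[Y,Z] = X$. In this case $\fs := \operatorname{span}(X,Y,Z) \subset \fl$ is a $\tau$-invariant copy of $\mathfrak{su}(2)$, and
\[
E := X + iY, \qquad F := -\bar E, \qquad H := 2iZ
\]
satisfy $[H,E] = 2E$, $[H,F] = -2F$ and $[E,F] = H$. Note that $E,F \in \fp_\C$ and $H \in \fk_\C$. We fix a spherical pair for the rest of this section.

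\begin{prop} \label{prop:key}
If $\zeta \in \cV_\C$ and $[E,\zeta] = 0$, then $[\fs,\zeta] = 0$.
\end{prop}

\begin{proof}
The kernel of $\ad_E$ in $\cV_\C$ is invariant under $\ad_H$, so we may assume that $[H,\zeta] = k\zeta$. Since $\zeta$ is a highest weight vector, $k \geq 0$.

We show first that $S_E\zeta = 0$. Let $u \in \cV$, and apply Lemma~\ref{lem:relations}.2 to the triple $(E,F,E)$. We obtain
\[
2\phi E = [c,E] + [H,\phi E], \qquad \mbox{where } c := [\phi E,F] + [E,\phi F].
\]
Now $Q([c,E],\zeta) = Q(c,[E,\zeta]) = 0$ and $Q([H,\phi E],\zeta) = -k\,Q(\phi E,\zeta)$. Hence
\[
0 = (2+k)\,Q(\phi E,\zeta) = (2+k)\,Q(u,S_E\zeta).
\]
As $u$ was arbitrary, $S_E\zeta = 0$.

Next, Lemma~\ref{lem:relations}.1 gives $Q([S_E,S_{\bar E}]\zeta,\bar\zeta) = Q([\ad_E,\ad_{\bar E}]\zeta,\bar\zeta)$. The shape operators are symmetric, while $\ad_E$ and $\ad_{\bar E}$ are skew-symmetric with respect to $Q$. Therefore this equation reads
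\begin{equation} \label{eq:sign}
|S_{\bar E}\zeta|^2 - |S_E\zeta|^2 = |[E,\zeta]|^2 - |[\bar E,\zeta]|^2.
\end{equation}
Since $S_E\zeta$ and $[E,\zeta]$ vanish, so does $[\bar E,\zeta]$. The claim follows because $E$ and $\bar E$ generate $\fs_\C$.
\end{proof}

It is here that nonnegative curvature is used. On a space of non-compact type the right hand side of (\ref{eq:sign}) changes its sign, and the Main Theorem is false for such spaces (\cite{BDT}).

Let $\fm_\fs := [\fs,\fm]$. This is the sum of the non-trivial irreducible $\fs$-submodules of $\fm$, and it is $\tau$-invariant.

\begin{lem} \label{lem:weights}
All highest weight vectors of $(\fm_\fs)_\C$ lie in $\fk_\C$. Moreover:
\begin{enumerate}
\item All eigenvalues of $\ad_H$ on $\fm_\C$ are even.
\item If $\xi \in \cV$ and $[X,\xi] = 0$, then $[\fs,\xi] = 0$.
\item If $\xi \in \fp$ commutes with $\fs$ and $[\xi,\fm_\fs] \subset \fm_\fs$, then $[\xi,\fm_\fs] = 0$.
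\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $\ad_E$ in $(\fm_\fs)_\C$ is $\tau$-invariant, as $\tau E = -E$. By Proposition~\ref{prop:key} it meets $\fp_\C$ trivially, so it is contained in $\fk_\C$. Consequently, $(\fm_\fs)_\C$ is a direct sum of irreducible modules $W$ with bases
\[
w,\ \ad_Fw,\ \ldots,\ (\ad_F)^kw,
\]
whose members lie alternately in $\fk_\C$ and $\fp_\C$, beginning with $w \in \fk_\C$. The last member is annihilated by $\bar E$, so its complex conjugate is a highest weight vector. Hence it lies in $\fk_\C$ as well, and $k$ is even. This is the first assertion.

Since $X$ is conjugate to $Z$ in $\fs$, the kernel of $\ad_X$ on $W$ is one-dimensional. But $\ad_X$ maps $W \cap \fk_\C$, of dimension $k/2+1$, to $W \cap \fp_\C$, of dimension $k/2$. Thus this kernel lies in $\fk_\C$. If $\xi \in \cV$ commutes with $X$, then its component in $\fm_\fs$ lies in $\fp$ and commutes with $X$, and so it vanishes. This is the second assertion.

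In the situation of the third, $[\xi,w] \in (\fm_\fs)_\C \cap \fp_\C$ is annihilated by $E$, whence $[\xi,w] = 0$. As $\ad_\xi$ commutes with $\ad_F$, it vanishes on $W$.
\end{proof}

\section{Sections which are not flat} \label{sec:nonflat}

Decompose $\fl$ orthogonally into its center and its minimal semi-simple $\tau$-invariant ideals $\fl_1, \ldots, \fl_r$. Since $\fl \cap \fk = [\cH,\cH]$, the center is a subspace $\cH_0$ of $\cH$, and
\[
\cH = \cH_0 \oplus \cH_1 \oplus \ldots \oplus \cH_r, \qquad \cH_i := \fl_i \cap \fp.
\]
For $i \geq 1$, $(\fl_i,\tau)$ is an irreducible symmetric pair of compact type, generated by $\cH_i$. The space $\cH$ is abelian if and only if $r = 0$.

Suppose that $r \geq 1$. Let $\fa \subset \cH_1$ be a maximal abelian subspace, and let $\Delta \subset \fa^*$ be the set of restricted roots of $(\fl_1,\tau)$. It is an irreducible root system spanning $\fa^*$. If $\alpha \in \Delta$ and $0 \neq Y \in \cH_1$ lies in the root space of $\alpha$, then suitable multiples of the dual vector $\alpha^\sharp \in \fa$ and of $Y$ form a spherical pair. We call the resulting algebras $\fs$ the {\em root algebras}. Together they generate $\fl_1$.

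Let $\fg_1$ be the ideal of $\fg$ generated by $\fl_1$. It is semi-simple and $\tau$-invariant.

\begin{prop} \label{prop:ideal}
The ideal $\fg_1$ belongs to an irreducible factor of $M$. It is orthogonal to $\cH_i$ for $i \neq 1$, and $\fa$ is maximal abelian in $\fg_1 \cap \fp$.
\end{prop}

\begin{proof}
Let $\fc := \{\xi \in \fp \mid [\xi,\fl_1] = 0\}$, so that $\cH_i \subset \fc$ for $i \neq 1$. The centralizer of $\fa$ in $\fp$ is the sum of its intersections with $\cV$ and with the $\cH_i$, since $\ad_\fa$ preserves $\fm$ and each ideal of $\fl$. By Lemma~\ref{lem:weights}.2, a vector in $\cV$ which commutes with $\fa$ commutes with all root algebras, and hence lies in $\fc$. Therefore
\begin{equation} \label{eq:centralizer}
\{\xi \in \fp \mid [\xi,\fa] = 0\} = \fa \oplus \fc.
\end{equation}

Let $\xi \in \fc$, and let $\fs$ be a root algebra. The map $\ad_\xi$ commutes with $\ad_\fs$, so it preserves the orthogonal sum
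\[
[\fs,\fg] = [\fs,\fl_1] \oplus \fm_\fs.
\]
It vanishes on the first summand and is skew-symmetric, so it preserves the second. By Lemma~\ref{lem:weights}.3 it vanishes on $[\fs,\fg]$.

The sum $P$ of the spaces $[\fs,\fg]$ is the orthogonal complement of the centralizer of $\fl_1$, and it contains $\fl_1$. Since $P^\perp$ is a subalgebra, $P + [P,P]$ is an ideal of $\fg$ (compare \cite[Lemma 4.4]{Sch}). This ideal contains $\fg_1$ and commutes with $\fc$. As $\fg_1 = [\fg_1,\fg_1]$, it follows that $\fc \perp \fg_1$. Thus $\cH_i \perp \fg_1$ for $i \neq 1$, and (\ref{eq:centralizer}) shows that $\fa$ is maximal abelian in $\fg_1 \cap \fp$.

Finally, suppose that $\fg_1 = \fg' \oplus \fg''$ with non-zero $\tau$-invariant ideals. Then $\fa = (\fa \cap \fg') \oplus (\fa \cap \fg'')$ by maximality, and we may assume that $\fa \cap \fg' \neq 0$. Hence $\fl_1 \cap \fg'$ is a non-zero $\tau$-invariant ideal of $\fl_1$, so that $\fl_1 \subset \fg'$. This contradicts the definition of $\fg_1$.
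\end{proof}

\begin{prop} \label{prop:rank}
Either $\cH_1 = \fg_1 \cap \fp$, or $\dim \fa = 1$.
\end{prop}

\begin{proof}
Suppose that $\cH_1 \neq \fg_1 \cap \fp$. By Proposition~\ref{prop:ideal}, the orthogonal complement of $\cH_1$ in $\fg_1 \cap \fp$ is $\cV \cap \fg_1$. This space is invariant under the commuting symmetric maps $\ad_A\ad_B$ with $A,B \in \fa$. So there are $0 \neq v \in \cV \cap \fg_1$ and $\beta \in \fa^*$ with
\[
(\ad_A)^2v = -\beta(A)^2v \qquad \mbox{for all } A \in \fa,
\]
and $\beta \neq 0$ because $\fa$ is maximal abelian.

Let $\alpha \in \Delta$ with $\beta(\alpha^\sharp) \neq 0$, and let $\fs$ be a root algebra of $\alpha$. Then $v \in [\alpha^\sharp,\fm] \subset \fm_\fs$. Every $A \in \ker\alpha$ commutes with $\fs$ and preserves $\fm$, hence also $\fm_\fs$. Lemma~\ref{lem:weights}.3 gives $[A,v] = 0$, that is, $\beta(A) = 0$. Thus $\alpha$ is a multiple of $\beta$.

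We have shown that every root is either proportional or orthogonal to $\beta$. Since $\Delta$ is irreducible and spans $\fa^*$, it follows that $\dim \fa = 1$.
\end{proof}

The two propositions apply to each of $\fl_1, \ldots, \fl_r$, and together they prove the following result.

\begin{thm} \label{thm:local}
Let $L$ be a polar submanifold of a simply connected symmetric space $M$ of nonnegative curvature, and let $p \in L$. Then the de Rham factors of $M$ can be grouped as $M = M_0 \times M_1 \times \ldots \times M_r$ in such a way that
\[
\nu_pL = \cH_0 \oplus \cH_1 \oplus \ldots \oplus \cH_r, \qquad \cH_i \subset T_pM_i,
\]
where $\cH_0$ is abelian, and for $i \geq 1$ the factor $M_i$ is compact and irreducible, $\cH_i$ is not abelian, and either $\cH_i = T_pM_i$ or $M_i$ has rank one.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Let $p$ be a regular point, and lift a small piece of its leaf to the universal cover of $M$. This piece is a polar submanifold of positive dimension, so its normal space is abelian by Theorem~\ref{thm:local}. Hence the section through $p$ is flat.
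\end{proof}

\begin{thm} \label{thm:split}
Let $\cF$ be a polar foliation of a simply connected symmetric space $M$ of nonnegative curvature. Then there is a decomposition into polar foliations
\[
(M,\cF) = (M_0,\cF_0) \times (M_1,\cF_1) \times \ldots \times (M_r,\cF_r),
\]
where $\cF_0$ is hyperpolar, and for $i \geq 1$ the factor $M_i$ is compact and irreducible, and either $\cF_i$ is the foliation by points or $M_i$ has rank one.
\end{thm}

\begin{proof}
We show first that the factors in Theorem~\ref{thm:local} do not depend on the regular point $p$. Let $M'$ be a compact irreducible factor of $M$, and let $O$ be the set of regular points at which the projection of $\nu_pL_p$ to $TM'$ is not abelian. This set is open, and it consists of the points at which $M'$ is one of $M_1, \ldots, M_r$. At such a point, $\nu_pL_p \cap TM'$ contains a plane of curvature at least $\kappa > 0$. Here $\kappa$ is the minimum of the curvature of $M'$ if $M'$ has rank one, and the maximum otherwise. Hence $O$ is also closed in the connected set of regular points.

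Suppose that $O$ is the whole regular set, write $M = M' \times M''$, and let $L$ be a regular leaf. The projection onto $TM'$ is parallel and preserves $TL$. By de Rham's theorem, the universal cover of $L$ is a product $L' \times L''$, and its immersion into $M$ is a product of immersions into $M'$ and $M''$. Parallel normal fields and their endpoint maps are then products as well.

Every point $(x',x'') \in M$ has the form $(\exp w',\exp w'')$ with normal vectors $w'$ of $L'$ and $w''$ of $L''$, where $w'$ may be chosen to depend only on $x'$, and $w''$ only on $x''$. By (P1), the tangent space of the leaf through $(x',x'')$ therefore has the form $T'_{x'} \oplus T''_{x''}$. So all slices $M' \times \{x''\}$ inherit the same foliation $\cF'$, all slices $\{x'\} \times M''$ inherit the same foliation $\cF''$, and $\cF = \cF' \times \cF''$. Spanning vector fields and sections for $\cF'$ and $\cF''$ are obtained by projecting those of $\cF$, so both are polar foliations.

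After $M_1, \ldots, M_r$ have been split off in this way, the remaining assertions follow from Theorem~\ref{thm:local}.
\end{proof}

\section{Polar foliations of the Cayley plane} \label{sec:cayley}

In this section $M = \OP^2$, scaled to have curvature in $[1,4]$. Each non-zero tangent vector lies in a unique {\em Cayley line}, which is a subspace of dimension $8$. For a unit vector $X$, the operator $R_X := R(\cdot,X)X$ on $X^\perp$ has the eigenvalue $4$ in the Cayley line of $X$, and the eigenvalue $1$ on the orthogonal complement of that line. We use three known results.

\begin{enumerate}
\item[(C1)] Up to isometries of $M$, the complete connected totally geodesic proper submanifolds of dimension at least two are the spheres $S^2, \ldots, S^8$ of curvature $4$, whose tangent spaces lie in Cayley lines, and the standard planes $\RP^2$, $\CP^2$ and $\HP^2$ (\cite{Wo}).
\item[(C2)] An isoparametric hypersurface of $S^n$ has $g \in \{1,2,3,4,6\}$ distinct principal curvatures. Their multiplicities satisfy $m_i = m_{i+2}$, with indices modulo $g$, so that $n-1 = g(m_1+m_2)/2$. In a section of the associated foliation of $\R^{n+1}$, the singular points form $g$ lines at equal angles. Along these lines the dimension of the leaves drops by $m_1, \ldots, m_g$, in cyclic order (\cite{Mu}).
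\item[(C3)] The groups $SO(3) \times G_2$ and $SU(3) \cdot SU(3)$, which preserve $\RP^2$ and $\CP^2$ respectively, act polarly on $M$ with cohomogeneity two (\cite{GK}, \cite{PT}).
\end{enumerate}

Fix $q \in M$, and let $\eta : S^{15} \to S^8$ be the Hopf map of the unit sphere in $T_qM$. Its fibers are the unit spheres of the Cayley lines. We identify $S^8$ with the cut locus of $q$ by $\eta(X) = \exp_q(\frac{\pi}{2}X)$. The isotropy group $Spin(9)$ acts on it as $SO(9)$. For $1 \leq k \leq 4$, let $\cC_k$ be the partition of $M$ into the sets
\[
\exp_q\big(t\,\eta^{-1}(N)\big), \qquad 0 \leq t \leq \pi/2, \quad N \mbox{ an orbit of } SO(k) \times SO(9-k) \mbox{ in } S^8.
\]
The hypersurfaces $\eta^{-1}(N)$ are of the Clifford type described in \cite{FKM}, and the construction is a composition of foliations in the sense of \cite{Ra}. What is new below is the completeness of the list.

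\begin{lem} \label{lem:examples}
$\cC_k$ is a polar foliation of codimension two. It is homogeneous if and only if $k \leq 3$.
\end{lem}

\begin{proof}
The tangent spaces of the leaves are spanned by the Killing fields of $Spin(k) \cdot Spin(9-k)$ and by vector fields which are supported in $\{0 < t < \pi/2\}$ and tangent to the Hopf fibers. In this region the metric is
\[
dt^2 + \sin^2 t\; g_{\rm hor} + \sin^2 t\,\cos^2 t\; g_{\rm vert},
\]
where $g_{\rm hor} + g_{\rm vert}$ is the splitting of the round metric defined by $\eta$. Take a great circle in $S^8$ orthogonal to the orbits. Any horizontal lift of it spans a plane of curvature $1$ in $T_qM$, which is tangent to a totally geodesic $\RP^2$. By the form of the metric, this $\RP^2$ meets all leaves orthogonally, and every normal vector of a leaf is tangent to such an $\RP^2$. So $\cC_k$ is a singular Riemannian foliation with these planes as sections.

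A connected group whose orbits are the leaves must fix $q$ and preserve each $N$, so it lies in $Spin(k) \cdot Spin(9-k)$. The stabilizer in this group of a generic point $z \in S^8$ has Lie algebra $\mathfrak{so}(k-1) \oplus \mathfrak{so}(8-k) \subset \mathfrak{so}(7)$. It acts on the Cayley line over $z$ by the spin representation of $\mathfrak{so}(7)$. For $k \leq 3$ it contains $Spin(5)$, which is transitive on $\eta^{-1}(z)$; the same then holds for every $z$. For $k = 4$ the representation is reducible, so the regular leaves are not orbits.
\end{proof}

\begin{thm} \label{thm:cayley}
Let $\cF$ be a polar foliation of $\OP^2$ of codimension at least two, other than the foliation by points. Then $\cF$ is congruent to exactly one of $\cC_1$, $\cC_2$, $\cC_3$, $\cC_4$ and the orbit foliations of $SO(3) \times G_2$ and $SU(3) \cdot SU(3)$.
\end{thm}

For the proof, let $\cF$ be such a foliation and let $\Sigma$ be a section.

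\begin{lem} \label{lem:RP2}
$\Sigma$ is a totally geodesic $\RP^2$.
\end{lem}

\begin{proof}
Otherwise, by (C1), the tangent space of $\Sigma$ at a regular point contains a spherical pair $X,Y$ spanning a plane of curvature $4$. Then $-(\ad_X)^2$ has the eigenvalue $1$ on $Y$, and hence the eigenvalue $1/4$ on the orthogonal complement of the Cayley line of $X$. By (C1), this complement is not tangent to $\Sigma$, so the eigenvalue $1/4$ occurs on $\cV$. As $X$ is conjugate to $Z$, the map $\ad_H$ has the eigenvalue $1$ on $\fm_\C$. This contradicts Lemma~\ref{lem:weights}.1.
\end{proof}

We realize $M$ as the set of idempotents of trace one among the Hermitian $3 \times 3$ matrices over $\Oc$, and $\Sigma$ as the set of real ones, $yy^T$ with $y \in S^2 \subset \R^3$. We work on the double cover $S^2$, which has curvature $1$. Put $\I := \operatorname{Im}\Oc$. There are $SO(3)$-equivariant identifications
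\[
T_yM = y^\perp \ot \Oc, \qquad \nu_y\Sigma = y^\perp \ot \I,
\]
under which the Cayley line of $X \in y^\perp$ is $X \ot \Oc$. The normal connection of $\Sigma$ is the Levi-Civita connection of $S^2$ on the first factor. Thus, for $X,Y,W \in y^\perp$ with $|X| = 1$ and for $a \in \I$,
\begin{equation} \label{eq:curvature}
\begin{aligned}
R_X(W \ot a) &= \big(W + 3\langle X,W\rangle X\big) \ot a,\\
R(X,Y)(W \ot a) &= \big(\langle Y,W\rangle X - \langle X,W\rangle Y\big) \ot a.
\end{aligned}
\end{equation}

Let $\operatorname{Sym}$ be the space of real symmetric $3 \times 3$ matrices. For $A \in \operatorname{Sym} \ot \I$ we have $Ay \in \R^3 \ot \I$. We write $\langle Ay,z\rangle \in \I$ for its contraction with $z \in \R^3$, and define a normal field of $\Sigma$ by
\[
J_A(y) := Ay - y \ot \langle Ay,y\rangle.
\]
Its covariant derivative is
\begin{equation} \label{eq:derivative}
\nabla_YJ_A = AY - y \ot \langle AY,y\rangle - Y \ot \langle Ay,y\rangle.
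\end{equation}
Along a great circle $y(t)$ with pole $n$, the components $\langle Ay,y'\rangle$ and $\langle Ay,n\rangle$ of $J_A$ have the frequencies $2$ and $1$. By (\ref{eq:curvature}), $J_A$ is therefore a Jacobi field along every geodesic of $\Sigma$.

\begin{prop} \label{prop:roots}
There are a finite set $\cR$ of pairwise non-proportional vectors in $\R^3$ and subspaces $I_n \subset \I$ of dimension $m_n > 0$, for $n \in \cR$, with the following properties, where $\cA := \bigoplus_{n \in \cR} nn^T \ot I_n$.
\begin{enumerate}
\item $\R^3 \ot \I = \bigoplus_{n \in \cR} n \ot I_n$, and this sum is orthogonal.
\item $T_yL_y = \{J_A(y) \mid A \in \cA\}$, and $\dim L_y = 14 - \sum_{n \perp y} m_n$.
\item If $y$ is not regular, $A \in \cA$ and $\nabla J_A = 0$ at $y$, then $S_YJ_A(y) = 0$ for all $Y \in T_y\Sigma$, where $S$ is the shape operator of $L_y$.
\end{enumerate}
\end{prop}

\begin{proof}
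Let $x \in S^2$ be regular, so that $\cH = x^\perp$ and $\cV = x^\perp \ot \I$. We claim that
\begin{equation} \label{eq:symmetric}
Q(S_Xu,Y \ot a) = Q(S_Yu,X \ot a) \qquad \mbox{for } X,Y \in \cH,\ u \in \cV,\ a \in \I.
\end{equation}
We may assume that $X,Y$ are orthonormal and $|a| = 1$. Then $R(Y,X)X = Y$, and Lemma~\ref{lem:relations}.2 gives
\[
S_Yu = R(S_Yu,X)X + R(Y,S_Xu)X + R(Y,X)S_Xu.
\]
Take the inner product with $X \ot a$. The space $x^\perp \ot (\R \oplus \R a)$ is tangent to a totally geodesic $\CP^2$, whose complex structure $j$ is multiplication by $a$. Only the components of $S_Xu$ and $S_Yu$ in this space contribute. On it,
\[
R(v,w)w = |w|^2v - Q(v,w)w + 3Q(v,jw)jw.
\]
Linearizing this formula at $(v,w) = (Y,X)$, we find $3\big(Q(S_Yu,jX) - Q(S_Xu,jY)\big) = 0$, which is (\ref{eq:symmetric}).

By (\ref{eq:symmetric}), each $u \in \cV$ determines an element $A^u \in \operatorname{Sym} \ot \I$ by
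\[
A^ux = u, \qquad A^uX = -S_Xu + x \ot \langle u,X\rangle \quad \mbox{for } X \in x^\perp.
\]
Let $\cA := \{A^u \mid u \in \cV\} \oplus (\mathrm{Id} \ot \I)$, and let $\ev_y : \cA \to \R^3 \ot \I$ be the map $A \mapsto Ay$. Then $\ev_x$ is an isomorphism, and we put $T_y := \ev_y \circ \ev_x^{-1}$. We have $T_x = \mathrm{Id}$ and, for $X \in x^\perp$,
\[
T_X(x \ot a) = X \ot a, \qquad T_Xu = -S_Xu + x \ot \langle u,X\rangle.
\]
So all $T_y$ are symmetric. For $X,Y \in x^\perp$, the commutator $[T_X,T_Y]$ vanishes on $x \ot \I$, because $S_X(Y \ot a) = S_Y(X \ot a)$ by (\ref{eq:symmetric}). Being skew-symmetric, it preserves $\cV$. There it equals $[S_X,S_Y] + R(X,Y)$ by (\ref{eq:curvature}), and this vanishes by Lemma~\ref{lem:relations}.1.

Thus $\R^3 \ot \I$ is the orthogonal sum of the common eigenspaces of the $T_y$. Suppose that $T_yw = \langle n,y\rangle w$ for all $y$, with $w \neq 0$. Then $\langle n,x\rangle = 1$, and $A := \ev_x^{-1}w$ vanishes on $n^\perp$. As $A$ is symmetric, $A = nn^T \ot a$ for some $a \in \I$, and $w = n \ot a$. This proves the first part and shows that $\cA$ has the stated form.

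Now let $w \in T_x\Sigma$, extended to a parallel normal field of $L_x$ near $x$, and put $\Psi(z,w) := \exp_z w(z)$ and $y := \Psi(x,w)$. The derivative of $\Psi$ in the direction $u \in \cV$ is the value at time $1$ of the Jacobi field with initial data $(u,-S_wu)$. By (\ref{eq:derivative}), this value is $J_{A^u}(y)$. Since $J_A = 0$ for $A \in \mathrm{Id} \ot \I$, (P1) gives the description of $T_yL_y$. This space is the image of $\ev_y(\cA) = \bigoplus_{n \not\perp y} n \ot I_n$ under the projection along its subspace $y \ot \I$, which yields the dimension.

If $y$ is not regular, we may choose $|w| < \pi$, so that each $Y \in T_y\Sigma$ is a derivative of $\Psi(x,\cdot)$ at $w$. The corresponding derivative of $\Psi(z,\cdot)$ is tangent to a section, and hence normal to $L_y$, for all $z$. Exchanging the order of differentiation, we see that $-S_YJ_A(y)$ is the component of $\nabla_YJ_A$ tangent to $L_y$. This proves the third part.
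\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cayley}]
By Proposition~\ref{prop:roots}, the singular points of $S^2$ form the great circles $n^\perp$ with $n \in \cR$. Apply (P2) and (C2) at the points where two of them meet. It follows that the reflection in any of these circles preserves the whole system, together with the multiplicities $m_n$. As $\cR$ spans $\R^3$, these circles are the mirrors of a finite reflection group of rank three. Moreover,
\begin{equation} \label{eq:21}
\sum_{n \in \cR} m_n = 21.
\end{equation}
The groups $A_3$ and $H_3$ have $6$ and $15$ mirrors respectively, all conjugate, so they are excluded by (\ref{eq:21}). Hence the group is reducible or of type $B_3$.

\medskip

\noindent {\em The reducible case.} Some $n_0 \in \cR$ is orthogonal to all the others. Then $I_{n_0} = \I$ by Proposition~\ref{prop:roots}.1, and the leaf through $q := n_0/|n_0|$ has dimension $0$.

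By (P2), the regular leaves near $q$ have the form $\exp_q(tP)$, where $P \subset S^{15}$ is an isoparametric hypersurface. A point $X \in P$ and the normal of $P$ at $X$ span the tangent plane of a section. This plane has curvature $1$ by Lemma~\ref{lem:RP2}, so the normal is orthogonal to the Hopf fiber. Therefore $P$, and likewise each parallel hypersurface, is a union of Hopf fibers.

The Hopf fibers are totally geodesic. Hence $\eta(P)$ and its parallel hypersurfaces have constant mean curvature, that is, $\eta(P) \subset S^8$ is isoparametric. By (C2), the equation $g(m_1+m_2) = 14$ forces $g \leq 2$. So $\eta(P)$ is a sphere or a product of two spheres, and up to the action of $Spin(9)$ it is an orbit of some $SO(k) \times SO(9-k)$ with $k \leq 4$. Then $\cF$ and $\cC_k$ have a common regular leaf, and they coincide.

\medskip

\noindent {\em The case $B_3$.} After rescaling its elements, $\cR$ consists of an orthonormal basis $e_1,e_2,e_3$, with multiplicity $m'$, and of the vectors $e_i \pm e_j$ for $i < j$, with multiplicity $m$. By (\ref{eq:21}), $m' = 7 - 2m$.

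By Proposition~\ref{prop:roots}.1, $I_n \perp I_{n'}$ whenever $n \neq n'$ are not orthogonal. The only elements of $\cR$ orthogonal to $e_1+e_2$ are $e_3$ and $e_1-e_2$. So for $a \in I_{e_1+e_2}$, the vector $(e_1-e_2) \ot a$ is orthogonal to all summands $n \ot I_n$ with $n \neq e_1-e_2$, and thus $a \in I_{e_1-e_2}$. In this way we get
\[
I_{ij} := I_{e_i+e_j} = I_{e_i-e_j}.
\]
The spaces $I_{12}$, $I_{13}$, $I_{23}$ are mutually orthogonal, so $(m,m')$ is $(1,5)$ or $(2,3)$.

The leaves through the points $e_i$ have dimension $2m$. At the other vertices the dimension is $14-3m$ or $7+m$, so away from the $\pm e_i$ it is at least $8$. In particular, no leaf is a point. Let $L := L_{e_1}$. What we have shown applies to every section of $\cF$. Hence every section is of type $B_3$, with $m = \frac12\dim L$, and it meets $L$ only in points of the type $\pm e_i$. By (P2), the following computation is therefore valid for each normal vector at each point of $L$.

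For $j = 2,3$ and $a \in I_{1j}$, the space $\cA$ contains $A = (e_1e_j^T + e_je_1^T) \ot a$. We have $J_A(e_1) = e_j \ot a$, and $\nabla J_A = 0$ at $e_1$ by (\ref{eq:derivative}). By Proposition~\ref{prop:roots},
\[
T_{e_1}L = (e_2 \ot I_{12}) \oplus (e_3 \ot I_{13}),
\]
and $S_Y = 0$ for all $Y \in T_{e_1}\Sigma$. Thus $L$ is totally geodesic. Its tangent space is not contained in a Cayley line, so by (C1) it is $\RP^2$ or $\CP^2$. Let $\Gamma$ be the group from (C3) which preserves $L$.

On a small tube around $L$, with $L$ removed, define smooth $\Gamma$-invariant functions $\rho$ and $\delta$ as follows. For a unit normal vector $Y$ of $L$, put $\rho(\exp tY) := t$, and let $\delta(\exp tY)$ be the determinant of the form $Q(R_Y\,\cdot,\cdot)$ on $TL$. For $Y = \cos\theta\,e_2 + \sin\theta\,e_3$, (\ref{eq:curvature}) and $I_{12} \perp I_{13}$ give
\[
\delta = \big((1+3\cos^2\theta)(1+3\sin^2\theta)\big)^m = \big(4 + \tfrac94\sin^2 2\theta\big)^m.
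\]
The mirrors through $e_1$ are given by $\theta \in \frac{\pi}{4}\mathbb Z$. So $(\rho,\delta)$ is a submersion on the regular part of the tube.

By (P1), normal parallel transport along a regular leaf induces isometries between the sections which move each point within its leaf. These isometries preserve $L$, the mirrors and their multiplicities. Since $m \neq m'$, they preserve $\sin^2 2\theta$. Hence $\rho$ and $\delta$ are constant on the regular leaves in the tube, and these leaves are the components of the corresponding level sets.

A principal $\Gamma$-orbit through a regular point of the tube is compact and connected, has codimension two, and lies in such a level set. It is therefore a leaf of $\cF$. So $\cF$ has a regular leaf in common with the orbit foliation of $\Gamma$, and the two coincide.

\medskip

Finally, the six foliations are pairwise non-congruent. The $\cC_k$ have point leaves, and they are distinguished by the dimensions of their singular leaves. In the other two foliations, the smallest leaves have dimension $2$ and $4$ respectively.
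\end{proof}

\end{document}
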